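\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the profile formula]{A short proof of the large time profile formula for Hamilton--Jacobi--Bellman equations}
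\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The solution of a degenerate Hamilton--Jacobi--Bellman equation with a convex Hamiltonian on the torus converges, for large time, to one of possibly many stationary solutions. Gomes, Mitake, and Tran identified this limit through the initial data and generalized Mather measures. Here, we give a short proof of their formula. We run Perron's method within the class of $C^2$ subsolutions, and we obtain minimizing holonomic measures from the Hahn--Banach theorem. The proof needs no commutation lemma, no vanishing viscosity approximation, and no adjoint equation. It applies without change to general diffusion matrices.
\end{abstract}

\maketitle

\section{Introduction}

Convergence to a stationary state is by now well understood for convex Hamilton--Jacobi equations on the torus; see \cite{Fathi, DS} for first-order equations and \cite{CGMT, LN} for degenerate second-order ones. When the diffusion degenerates, there can be many stationary states, and the convergence theorems do not say which one is reached. For first-order equations, the limit was identified in \cite{DS}. For second-order equations, it was identified by Gomes, Mitake, and Tran \cite[Theorem 1.2]{GMT}. Here, we give a simpler proof of their result, which is Theorem \ref{thm:profile} below.

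We consider the following Cauchy problem on $\T^n=\R^n/\Z^n$.

\begin{problem}\label{P1}
Let $A(x)$, $x\in\T^n$, be nonnegative definite symmetric $n\times n$ matrices. Given $H:\T^n\times\R^n\to\R$ and $u_0:\T^n\to\R$, find a viscosity solution of
\begin{equation}\label{eq:HJB}
F[u]:=u_t-\tr(A(x)D^2u)+H(x,Du)=0\quad\text{in }\T^n\times(0,\infty)
\end{equation}
with $u(\cdot,0)=u_0$.
\end{problem}

The main theorem of \cite{GMT} concerns the case $A(x)=a(x)I_n$ with $a\geq0$. Allowing a general $A$ costs nothing in our proof. Otherwise, our assumptions are those of \cite{GMT}, and they are in force throughout.

\begin{hyp}\label{A1}
$A$, $H$, and $u_0$ are $C^2$.
\end{hyp}

\begin{hyp}\label{A2}
$D^2_{pp}H>0$ on $\T^n\times\R^n$.
\end{hyp}

\begin{hyp}\label{A3}
For some $m>1$ and $C_0>0$, we have, on $\T^n\times\R^n$,
\begin{gather*}
C_0^{-1}|p|^m-C_0\leq H\leq C_0(1+|p|^m),\\
|D_xH|\leq C_0(1+|p|^m),\qquad |D_pH|\leq C_0(1+|p|^{m-1}).
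\end{gather*}
\end{hyp}

The Lagrangian, $L(x,q)=\sup_{p\in\R^n}(p\cdot q-H(x,p))$, is then continuous and bounded below, and
\begin{equation}\label{eq:fenchel}
p\cdot q\leq H(x,p)+L(x,q),\quad\text{with equality if } q=D_pH(x,p).
\end{equation}

We start from the same two known facts as \cite{GMT}. First, Problem \ref{P1} has a unique solution $u$, and $u$ is Lipschitz on $\T^n\times[0,\infty)$; see \cite[Proposition 3.5]{AT} and \cite[Proposition 4.15]{LMT}. Second, there is a constant $c$, the ergodic constant, such that $u(\cdot,t)+ct$ converges uniformly as $t\to\infty$; see \cite{CGMT, LN}. As in \cite{GMT}, we replace $H$ by $H-c$. Thus, $u$ is bounded and
\begin{equation}\label{eq:limit}
u(\cdot,t)\to u_\infty\quad\text{uniformly on }\T^n\text{ as }t\to\infty .
\end{equation}

\subsection{Main results}

We first recall the measures that enter the statements. We write $\cP(X)$ for the probability measures on $X$, and each integral is taken over the whole space that carries the measure. For a function $\varphi(x,t)$ of class $C^2$, let
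\[
\cL\varphi(x,q,t)=\varphi_t(x,t)-\tr(A(x)D^2\varphi(x,t))+q\cdot D\varphi(x,t).
\]
Fix $1<\zeta<m/(m-1)$. For $T>0$ and $\nu_0,\nu_1\in\cP(\T^n)$, let $\cH_T(\nu_0,\nu_1)$ consist of the nonnegative Radon measures $\gamma$ on $\T^n\times\R^n\times[0,T]$ such that $\int|q|^\zeta\,d\gamma<\infty$ and
\begin{equation}\label{eq:hol}
\int\cL\varphi\,d\gamma=\int\varphi(\cdot,T)\,d\nu_1-\int\varphi(\cdot,0)\,d\nu_0
\quad\text{for all }\varphi\in C^2(\T^n\times[0,T]).
\end{equation}
These are the \emph{generalized holonomic measures}. With the convention $\inf\emptyset=+\infty$, the minimal action and the \emph{generalized Ma\~n\'e potential} are
\[
h_T(\nu_0,\nu_1)=\inf_{\gamma\in\cH_T(\nu_0,\nu_1)}\int L\,d\gamma,
\qquad
d(\nu_0,\nu_1)=\inf_{T>0}h_T(\nu_0,\nu_1).
\]

Our first statement is the representation formula of \cite[Theorem 1.1]{GMT}.

\begin{theorem}\label{thm:rep}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $u$ be the solution of Problem \ref{P1}. For every $\nu\in\cP(\T^n)$ and $T>0$,
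\begin{equation}\label{eq:rep}
\int u(\cdot,T)\,d\nu=\min_{\nu_0\in\cP(\T^n)}\left[h_T(\nu_0,\nu)+\int u_0\,d\nu_0\right].
\end{equation}
\end{theorem}

Next, let $\cH$ consist of the measures $\mu\in\cP(\T^n\times\R^n)$ such that $\int|q|^\zeta\,d\mu<\infty$ and $\int\cL\varphi\,d\mu=0$ for all time-independent $\varphi\in C^2(\T^n)$. The minimizers of $\int L\,d\mu$ over $\cH$ are the \emph{generalized Mather measures}, and $\cM$ denotes the set of their projections to $\T^n$. A stationary solution is determined by its integrals against the elements of $\cM$ \cite{MT2}. Therefore, the following formula identifies $u_\infty$.

\begin{theorem}\label{thm:profile}
Let Assumptions \ref{A1}--\ref{A3} hold, let $u$ be the solution of Problem \ref{P1}, and let $u_\infty$ be its limit in \eqref{eq:limit}. For every $\nu\in\cM$,
\begin{equation}\label{eq:profile}
\int u_\infty\,d\nu=\inf_{\nu_0\in\cP(\T^n)}\left[d(\nu_0,\nu)+\int u_0\,d\nu_0\right].
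\end{equation}
More generally, \eqref{eq:profile} holds for every $\nu\in\cP(\T^n)$ with $\liminf_{T\to\infty}h_T(\nu,\nu)\leq0$.
\end{theorem}

The last assertion covers the generalized Aubry set, for which the formula is proved in \cite[Section 4]{GMT}.

\subsection{Method of proof and related work}

The difficulty in \eqref{eq:rep} is that $u$ is only Lipschitz, so it cannot be used as a test function in \eqref{eq:hol}. In \cite{GMT}, one inequality is proved by mollifying $u$. The resulting error is controlled by the commutation lemma of \cite{MT1}, which passes from viscosity to distributional inequalities and relies on the diffusion being scalar. The other inequality is proved by adding viscosity, solving the adjoint Fokker--Planck equation as in \cite{Evans}, and passing to the limit. For a general $A$, \cite[Appendix B]{GMT} combines inf-sup convolutions with mollification and restricts the class of measures. The recent paper \cite{CZ} uses a similar regularization and notes that no commutation lemma is known for general $A$.

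Here, we never regularize $u$ or the equation. Because $H$ is convex, a smoothed maximum of two $C^2$ subsolutions is a $C^2$ subsolution. Hence, Perron's method can be carried out with $C^2$ subsolutions alone, and it shows that $u$ is their supremum. This gives one inequality in \eqref{eq:rep}. The other follows from a single application of the Hahn--Banach theorem. Besides the two facts recalled above, the only result on viscosity solutions that we need is the usual comparison principle, whose proof we include.

The ingredients have a history. That a value function is the envelope of smooth subsolutions, in duality with a minimization over measures, goes back to Fleming and Vermes \cite{FV}. Such subsolutions are commonly built by shaking the coefficients and mollifying \cite{Krylov, BGQ}. Perron's method for viscosity solutions is due to Ishii \cite{Ishii}. Our use of it is closest to that of Bayraktar and S\^irbu \cite{BS}, who take the supremum over a restricted class, there of stochastic subsolutions, and conclude by compactness and comparison. The smoothed maximum belongs to Richberg's technique \cite{Richberg}; in \cite{HLP}, it is used to glue local smooth approximations of subsolutions of convex equations. Mather measures were constructed by duality in \cite{Gomes, IMT}, and duality is applied to $h_T$ in \cite[Section 5]{GMT}. Finally, our passage from Theorem \ref{thm:rep} to Theorem \ref{thm:profile} is a condensed form of the one in \cite{GMT}. What we contribute is the proof of Proposition \ref{prop:approx} and the short route to both theorems that it opens.

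\medskip
In Section \ref{sec:sub}, we approximate $u$ by classical subsolutions. We prove Theorem \ref{thm:rep} in Section \ref{sec:rep} and Theorem \ref{thm:profile} in Section \ref{sec:profile}. Appendix \ref{app:comp} contains the comparison principle.

\section{Approximation by classical subsolutions}\label{sec:sub}

In this section, we show that $u$ is a locally uniform limit of $C^2$ subsolutions of \eqref{eq:HJB}. Let $K$ be a Lipschitz constant of $u$ in $x$, and set
\[
R=\max_{x\in\T^n,\ |p|\leq K}|D_pH(x,p)|,
\qquad
\Omega_T=\T^n\times\{|q|\leq R\}\times[0,T].
\]
By \eqref{eq:fenchel},
\begin{equation}\label{eq:sub}
F[\varphi]\leq0\quad\text{implies}\quad \cL\varphi\leq L\ \text{ for all }q\in\R^n.
\end{equation}
We begin with a direct consequence of the definition of viscosity solution.

\begin{lemma}\label{lem:below}
Let $\varphi\in C^2(\T^n\times[0,T])$ satisfy $\cL\varphi\leq L$ on $\Omega_T$ and $\varphi(\cdot,0)\leq u_0$. Then $\varphi\leq u$ on $\T^n\times[0,T]$.
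\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the function $\varphi-u-\eta/(T-t)$ has a positive maximum at a point $(x,t)$ with $0<t<T$. At this point, $|D\varphi|\leq K$, so $q=D_pH(x,D\varphi)$ satisfies $|q|\leq R$. Since $u$ is a supersolution, the equality case of \eqref{eq:fenchel} gives the contradiction
\[
0<\frac{\eta}{(T-t)^2}\leq F[\varphi](x,t)=\cL\varphi(x,q,t)-L(x,q)\leq0.\qedhere
\]
\end{proof}

Next, for $\delta>0$, fix a smooth convex function $\chi_\delta:\R\to\R$ with $\chi_\delta(r)=\max\{r,0\}$ for $|r|\geq\delta$. Then $0\leq\chi_\delta'\leq1$, and the smoothed maximum
\[
M_\delta(\varphi,\psi)=\varphi+\chi_\delta(\psi-\varphi)
\]
lies between $\max\{\varphi,\psi\}$ and $\max\{\varphi,\psi\}+\delta$. It equals $\varphi$ wherever $\psi\leq\varphi-\delta$.

\begin{lemma}\label{lem:max}
Let $\varphi$ and $\psi$ be $C^2$. At any point where $F[\varphi]\leq0$ and $F[\psi]\leq0$, we have $F[M_\delta(\varphi,\psi)]\leq0$.
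\end{lemma}

\begin{proof}
Write $M=M_\delta(\varphi,\psi)$ and $\lambda=\chi_\delta'(\psi-\varphi)\in[0,1]$. The first derivatives of $M$ are $(1-\lambda)$ times those of $\varphi$ plus $\lambda$ times those of $\psi$, and
\[
D^2M=(1-\lambda)D^2\varphi+\lambda D^2\psi+\chi_\delta''(\psi-\varphi)\,D(\psi-\varphi)\otimes D(\psi-\varphi).
\]
The last matrix is nonnegative. Since $A\geq0$ and $H$ is convex in $p$, we get $F[M]\leq(1-\lambda)F[\varphi]+\lambda F[\psi]$.
\end{proof}

We now apply Perron's method to the class
\[
\cS=\left\{\varphi\in C^2(\T^n\times[0,\infty))\,:\,F[\varphi]\leq0,\ \ \varphi(\cdot,0)<u_0\right\}.
\]

\begin{proposition}\label{prop:approx}
For every $T>0$ and $\ep>0$, there is $\varphi\in\cS$ with $u-\ep<\varphi\leq u$ on $\T^n\times[0,T]$.
\end{proposition}

\begin{proof}
Let $w=\sup_{\varphi\in\cS}\varphi$. For a large constant $C$, the function $u_0-\eta-Ct$ belongs to $\cS$ for every $\eta>0$. Together with \eqref{eq:sub} and Lemma \ref{lem:below}, this gives
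\[
u_0-Ct\leq w\leq u.
\]
In particular, $w(\cdot,0)=u_0$. As a supremum of continuous functions, $w$ is lower semicontinuous.

\smallskip
\emph{Step 1. If $f$ is continuous on a compact set $Z$ and $f<w$ on $Z$, then some $\varphi\in\cS$ satisfies $f<\varphi$ on $Z$.}

The relatively open sets $\{\varphi>f\}$, $\varphi\in\cS$, cover $Z$, so finitely many of them do. It is therefore enough to show that any two functions $\varphi_1,\varphi_2\in\cS$ lie below a third. The function $M_\delta(\varphi_1,\varphi_2)$ lies above both, is a subsolution by Lemma \ref{lem:max}, and is less than $u_0$ at $t=0$ if $\delta$ is small.

\smallskip
\emph{Step 2. The function $w$ is a viscosity supersolution of \eqref{eq:HJB}.}

Suppose not. Then there are $z_0\in\T^n\times(0,\infty)$ and a $C^2$ function $\psi$ such that $w-\psi$ has a strict local minimum at $z_0$, $w(z_0)=\psi(z_0)$, and $F[\psi](z_0)<0$. Choose a small closed ball $B\subset\T^n\times(0,\infty)$ centered at $z_0$ such that $F[\psi]<0$ on $B$ and $\psi<w$ on $\partial B$. By Step 1, there are $\varphi\in\cS$ and $\delta>0$ with $\psi+2\delta<\varphi$ on $\partial B$. Define
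\[
\tilde\varphi=
\begin{cases}
M_\delta(\varphi,\psi+\delta)&\text{in }B,\\
\varphi&\text{outside }B.
\end{cases}
\]
Near $\partial B$, we have $\psi+\delta<\varphi-\delta$, and hence $\tilde\varphi=\varphi$. Thus, $\tilde\varphi$ is $C^2$, and $\tilde\varphi\in\cS$ by Lemma \ref{lem:max}. But $\tilde\varphi(z_0)\geq\psi(z_0)+\delta>w(z_0)$, which contradicts the definition of $w$.

\smallskip
By Step 2 and the comparison principle (Proposition \ref{prop:comp}), $u\leq w$. To conclude, we apply Step 1 with $f=u-\ep$ and $Z=\T^n\times[0,T]$.
\end{proof}

\section{Proof of the representation formula}\label{sec:rep}

Here, we prove the two inequalities in Theorem \ref{thm:rep}. We begin with the lower bound for the action, which we state for an arbitrary starting time.

\begin{lemma}\label{lem:lower}
For all $s\geq0$, $T>0$, and $\nu_0,\nu_1\in\cP(\T^n)$,
\[
\int u(\cdot,s+T)\,d\nu_1-\int u(\cdot,s)\,d\nu_0\leq h_T(\nu_0,\nu_1).
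\]
\end{lemma}

\begin{proof}
Let $\gamma\in\cH_T(\nu_0,\nu_1)$ and $\varphi\in\cS$. Using $\varphi(x,s+t)$ in \eqref{eq:hol} and recalling \eqref{eq:sub}, we get
\[
\int\varphi(\cdot,s+T)\,d\nu_1-\int\varphi(\cdot,s)\,d\nu_0\leq\int L\,d\gamma.
\]
By Proposition \ref{prop:approx}, we may let $\varphi\to u$ uniformly on $\T^n\times[0,s+T]$.
\end{proof}

For the opposite inequality, we use the Hahn--Banach theorem in the following form. If $P$ is a real-valued, superadditive, positively homogeneous function on a vector space and $e$ is a given vector, then there is a linear functional $\ell\geq P$ with $\ell(e)=P(e)$.

\begin{lemma}\label{lem:upper}
For every $\nu\in\cP(\T^n)$ and $T>0$, there are $\nu_0\in\cP(\T^n)$ and $\gamma\in\cH_T(\nu_0,\nu)$, supported in $\Omega_T$, such that
\begin{equation}\label{eq:upper}
\int L\,d\gamma+\int u_0\,d\nu_0\leq\int u(\cdot,T)\,d\nu.
\end{equation}
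\end{lemma}

\begin{proof}
For $(f,g)\in C(\Omega_T)\times C(\T^n)$, let
\[
P(f,g)=\sup\left\{\int\varphi(\cdot,T)\,d\nu\,:\,\cL\varphi\leq f\text{ on }\Omega_T,\ \ \varphi(\cdot,0)\leq g\right\},
\]
where $\varphi$ ranges over $C^2(\T^n\times[0,T])$. The function $\varphi=-C(1+t)$ is admissible for large $C$, so $P>-\infty$. Since $\cL$ is linear, $P$ is superadditive and positively homogeneous. By Lemma \ref{lem:below},
\[
P(f,g)+P(L-f,u_0-g)\leq P(L,u_0)\leq\int u(\cdot,T)\,d\nu .
\]
Hence, $P$ is finite, and there is a linear functional $\ell\geq P$ with $\ell(L,u_0)=P(L,u_0)$.

If $f,g\geq0$, then $\varphi=0$ is admissible, so $\ell(f,g)\geq0$. By the Riesz theorem,
\[
\ell(f,g)=\int f\,d\gamma+\int g\,d\nu_0
\]
for finite nonnegative measures $\gamma$ on $\Omega_T$ and $\nu_0$ on $\T^n$. Every $\varphi$ is admissible for the pair $(\cL\varphi,\varphi(\cdot,0))$. Therefore,
\[
\int\cL\varphi\,d\gamma+\int\varphi(\cdot,0)\,d\nu_0\geq\int\varphi(\cdot,T)\,d\nu .
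\]
Replacing $\varphi$ by $-\varphi$, we see that equality holds, which is \eqref{eq:hol}. The choice $\varphi=1$ shows that $\nu_0\in\cP(\T^n)$. Finally, the left-hand side of \eqref{eq:upper} is $\ell(L,u_0)=P(L,u_0)$, which is at most $\int u(\cdot,T)\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
By Lemma \ref{lem:lower} with $s=0$, the bracket in \eqref{eq:rep} is at least $\int u(\cdot,T)\,d\nu$ for every $\nu_0$. Lemma \ref{lem:upper} provides a measure $\nu_0$ that attains this bound, and equality holds in \eqref{eq:upper}.
\end{proof}

\section{Mather measures and the limiting profile}\label{sec:profile}

In this section, we prove Theorem \ref{thm:profile}. We first show that staying at a Mather measure has no cost. The value of the minimum below is known \cite{MT1}, but it follows quickly from the preceding section.

\begin{lemma}\label{lem:mather}
We have $\min_{\mu\in\cH}\int L\,d\mu=0$. Moreover, $h_T(\nu,\nu)\leq0$ for all $\nu\in\cM$ and $T>0$.
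\end{lemma}

\begin{proof}
Let $\mu\in\cH$, and let $\nu$ be its projection to $\T^n$. The product $d\mu\,dt$ belongs to $\cH_T(\nu,\nu)$, because the spatial terms in $\cL\varphi$ integrate to zero against $\mu$ for each $t$. By Lemma \ref{lem:lower},
\begin{equation}\label{eq:stay}
\int\big(u(\cdot,T)-u_0\big)\,d\nu\leq h_T(\nu,\nu)\leq T\int L\,d\mu .
\end{equation}
Since $u$ is bounded, letting $T\to\infty$ gives $\int L\,d\mu\geq0$.

Now fix any $\nu\in\cP(\T^n)$, and let $\gamma^T$ be the measure given by Lemma \ref{lem:upper}. Taking $\varphi=t$ in \eqref{eq:hol}, we see that $\gamma^T$ has mass $T$. Thus, the $(x,q)$-marginal $\mu^T$ of $\gamma^T/T$ is a probability measure on the compact set $\T^n\times\{|q|\leq R\}$, which does not depend on $T$. By \eqref{eq:upper} and \eqref{eq:hol},
\[
\int L\,d\mu^T\leq\frac{2\|u\|_\infty}{T},
\qquad
\left|\int\cL\varphi\,d\mu^T\right|\leq\frac{2\|\varphi\|_\infty}{T}\quad\text{for all }\varphi\in C^2(\T^n).
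\]
A weak limit point $\mu$ of $\mu^T$ as $T\to\infty$ therefore belongs to $\cH$ and satisfies $\int L\,d\mu\leq0$. This proves the first claim. The second follows from \eqref{eq:stay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
By Lemma \ref{lem:mather}, it suffices to consider $\nu\in\cP(\T^n)$ with $\liminf_{T\to\infty}h_T(\nu,\nu)\leq0$. Let $U(t)=\int u(\cdot,t)\,d\nu$. Exchanging two infima and using Theorem \ref{thm:rep}, we get
\begin{equation}\label{eq:inf}
\inf_{\nu_0\in\cP(\T^n)}\left[d(\nu_0,\nu)+\int u_0\,d\nu_0\right]=\inf_{t>0}U(t).
\end{equation}
By Lemma \ref{lem:lower}, $U(t+T)\leq U(t)+h_T(\nu,\nu)$. Taking the lower limit as $T\to\infty$ gives $\int u_\infty\,d\nu\leq U(t)$ for every $t>0$. Since $U(t)\to\int u_\infty\,d\nu$ as $t\to\infty$, the infimum in \eqref{eq:inf} equals $\int u_\infty\,d\nu$.
\end{proof}

\begin{remark}
For $\nu\in\cM$, the proof shows that $U$ is non-increasing. Thus, as long as $u$ is bounded, $U(t)$ decreases to the right-hand side of \eqref{eq:profile}, and the convergence theorem \eqref{eq:limit} serves only to name the limit. Strict convexity of $H$ is used nowhere else.
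\end{remark}

\begin{remark}
For general $A$, the statements in \cite[Appendix B]{GMT} use smaller classes of measures. These consist of the weak limits, as $\eta\to0$, of measures that are holonomic for $A+\eta I_n$ and have bounded $\zeta$-moments. Those statements also follow from ours. Indeed, it is standard \cite{AT, LMT} that the solutions for $A+\eta I_n$ are equi-Lipschitz and converge locally uniformly to $u$, and that their ergodic constants tend to $0$. Hence, the measures constructed in Lemmas \ref{lem:upper} and \ref{lem:mather} for $A+\eta I_n$ are supported in fixed compact sets. Their weak limits belong to the smaller classes and satisfy \eqref{eq:upper} and $\int L\,d\mu=0$, respectively. Consequently, passing to the smaller classes changes neither \eqref{eq:rep} nor \eqref{eq:inf}, and the Mather measures of the smaller class are Mather measures in our sense.
\end{remark}

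\appendix
\section{The comparison principle}\label{app:comp}

For completeness, we give the standard proof of the comparison principle used in Proposition \ref{prop:approx}; compare \cite[Section 8]{CIL}. Since $A$ is $C^2$ and nonnegative, its square root $\sigma$ is Lipschitz \cite[Theorem 5.2.3]{SV}.

\begin{proposition}\label{prop:comp}
Let $w:\T^n\times[0,\infty)\to\R$ be a lower semicontinuous viscosity supersolution of \eqref{eq:HJB} with $w(\cdot,0)\geq u_0$. Then $u\leq w$.
\end{proposition}

\begin{proof}
Otherwise, there are $T,\eta>0$ such that the supremum $\theta$ of $u-w-\eta/(T-t)$ over $\T^n\times[0,T)$ is positive. Regard $u$ and $w$ as periodic functions on $\R^n$. For $\ep>0$, the function
\[
\Phi(x,y,t)=u(x,t)-w(y,t)-\frac{|x-y|^2}{2\ep}-\frac{\eta}{T-t}
\]
attains its maximum over $\R^n\times\R^n\times[0,T)$ at some point $(x,y,t)$, and this maximum is at least $\theta$. From $\Phi(y,y,t)\leq\Phi(x,y,t)$, we get $|x-y|\leq2K\ep$. Hence, $p=(x-y)/\ep$ satisfies $|p|\leq2K$. Moreover, $t>0$ for small $\ep$, since $t=0$ would give $\theta\leq u_0(x)-u_0(y)\leq2K^2\ep$.

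By the parabolic Crandall--Ishii lemma \cite[Theorem 8.3]{CIL}, there are numbers $b,b'$ and symmetric matrices $X,Y$ such that $b-b'=\eta/(T-t)^2$,
\begin{gather*}
X\xi\cdot\xi-Y\xi'\cdot\xi'\leq\frac3\ep|\xi-\xi'|^2\quad\text{for all }\xi,\xi'\in\R^n,\\
b-\tr(A(x)X)+H(x,p)\leq0\leq b'-\tr(A(y)Y)+H(y,p).
\end{gather*}
Take $\xi$ and $\xi'$ to be corresponding columns of $\sigma(x)$ and $\sigma(y)$, and sum over the columns. This gives
\[
\frac{\eta}{T^2}\leq\frac3\ep|\sigma(x)-\sigma(y)|^2+H(y,p)-H(x,p)\leq C\ep
\]
with $C$ independent of $\ep$, which is false for small $\ep$.
\end{proof}

\end{document}
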